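# Sums of squares in quaternion and division algebras: secondary terms and the sharp number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arala, Getz, Hou, Hsu, Li and Wang showed that $\gamma_1^2\pm\dots\pm\gamma_n^2$ has $cX^{4n-8}+O(X^{3n+\varepsilon})$ integral quaternion zeros of height $X$. This is an asymptotic formula for $n\ge9$. We prove an expansion with up to five terms for $n\ge5$, whose error is $O(X^{3n-7+\varepsilon})$ for $n\ge14$, and we also treat $n=2,3,4$. The expansion contains the secondary term of order $X^{3n-2}$ that they suspected. We then prove the Hardy–Littlewood asymptotic in every central division algebra over every number field for $n\ge7$, and for $n\ge5$ in odd degree. The number $7$ is best possible.

## 1. Results

Let $D$ be a simple $\mathbb Q$-algebra of dimension $N$, with degree $d$ over its centre. Fix $a_1,\dots,a_n\in D^\times$ and a full lattice $\mathcal L\subset D^n$. Fix a function $\phi$ on $\mathcal L$ that is periodic modulo a full sublattice, and $f\in C_c^\infty((D\otimes\mathbb R)^n)$. Put
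$$P(\gamma)=\sum_{i=1}^n a_i\gamma_i^2,\qquad \Sigma(X)=\sum_{\gamma\in\mathcal L,\ P(\gamma)=0}\phi(\gamma)f(\gamma/X).$$
In integral coordinates, with $\phi$ extended by zero, the *Hardy–Littlewood constant* is $\mathfrak S\mathfrak J$, where
$$\mathfrak S=\sum_{\rho\in(\mathbb Q/\mathbb Z)^N}\mathbb E_\gamma\,\phi(\gamma)e(\rho\cdot P(\gamma)),\qquad \mathfrak J=\int_{\mathbb R^N}\int f(y)e(\tau\cdot P(y))\,dy\,d\tau .$$
Here $e(t)=e^{2\pi it}$, and $\mathbb E$ is the mean of a periodic function.

### Previous results

The best result I know is [1, Theorem 1.2]. It assumes that $D$ is a quaternion algebra over $\mathbb Q$ ramified at $2$ and $\infty$, that $a_i=\pm1$ and $\phi=1$, and that $\mathcal L=\mathcal O^n$ for a maximal order $\mathcal O$. It gives
$$\Sigma(X)=\mathfrak S\mathfrak JX^{4n-8}+O(X^{3n+\varepsilon})\qquad(n\ge8).$$
The authors note that pure quaternions can contribute $\asymp X^{3n-2}$ solutions, and they suspect a secondary term of that order. They leave $d\ge3$ open, with the tentative hope of reaching $n>4d$.

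Rydin Myerson's general theorem [7] needs $n\ge17$ for these quaternion algebras. Kim and Yeon [5] recently treated $R$ quadrics in $4R+1$ variables, but they require a smooth complete intersection. The variety $P=0$ is not one when $d\ge2$.

### New results

If $\phi=1$, let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. Otherwise let $\Theta=1$.

**Theorem A.** *Let $D$ be any quaternion algebra over $\mathbb Q$, possibly $M_2(\mathbb Q)$, and let $a_i\in\mathbb Q^\times$. Let $c_1$ be the Hardy–Littlewood constant of the quadratic form in $3n$ variables obtained by restricting $P$ to pure quaternions.*

1. *If $n\ge5$, then*
$$\Sigma(X)=c_0X^{4n-8}+c_1X^{3n-2}+c_2X^{3n-4}+c_3X^{3n-5}+c_4X^{3n-6}+O(X^{3n-\eta+\varepsilon}),$$
*where $c_0=\mathfrak S\mathfrak J$, the constants $c_2,c_3,c_4$ do not depend on $X$, and*
$$\eta=\min\left\{2+\frac n2,\ \ \frac72+\frac n4,\ \ 8-\Theta\right\}.$$
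2. *If $n\ge5$ and $\phi=1$, then $c_2\ne0$ for some $f$.*
3. *If $n=3$ or $4$, then $\Sigma(X)=c_1X^{3n-2}+O(X^{3n-4+\varepsilon})$.*
4. *If $n=2$, then $\Sigma(X)=(c_1+c')X^4+O(X^3)$. Here $c'$ comes from the subspaces $\gamma_2=\lambda\gamma_1$ with $\lambda\in\mathbb Q$ and $\lambda^2=-a_1/a_2$.*

We have $\eta\ge9/2$ for all $n\ge5$, and $\eta\ge7$ for $n\ge14$. In particular,
$$\Sigma(X)=c_0X^{4n-8}+c_1X^{3n-2}+O(X^{3n-4})\qquad(n\ge5),$$
and by part 2 this error term is best possible.

**Theorem B.** *Let $D$ be any finite-dimensional division algebra over $\mathbb Q$, and let $a_i\in D^\times$. Suppose that $n\ge7$, or that $d$ is odd and $n\ge5$. Then $\mathfrak S$ and $\mathfrak J$ converge absolutely, and for some $\delta>0$,*
$$\Sigma(X)=\mathfrak S\mathfrak JX^{(n-2)N}+O(X^{(n-2)N-\delta}).$$

The number $7$ cannot be lowered. For quaternions with $n=6$, Theorem A gives $\Sigma(X)=(\mathfrak S\mathfrak J+c_1)X^{16}+O(X^{14})$. If the $a_i$ have mixed signs, then $c_1>0$ for $\phi=1$ and suitable $f$.

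If $D$ is definite and all $a_i$ have one sign, then $c_1=0$. In that case parts 3 and 4 are only upper bounds. I do not claim that $\eta$ is optimal.

### Method

For Theorem A we apply Poisson summation to the pure parts only, and sort the resulting terms by the rank of an $n\times4$ matrix. Ranks one and two are evaluated. Higher ranks are controlled by a fourth moment estimate: Hypothesis K\*, which [1] shows to fail for quaternion squares, holds once pure quaternions are removed. The idea of fixing the traces and exploiting linearity is mentioned in [1] but not pursued there.

Theorem B uses Weyl differencing and Davenport's shrinking lemma, as in [2, 3]. As in [7], the asymptotic follows from a bound for the measure of the set of large values. Our bound comes from the structure of anticommuting elements of $D$.

## 2. Conventions

Throughout, $X$ is large, $\varepsilon>0$ is small, and $K$ is an arbitrarily large constant. Implied constants may depend on $\varepsilon$, $K$ and the fixed data. We write $A\lesssim B$ for $A\ll X^{O(\varepsilon)}B$. *Negligible* means $O(X^{-K})$ for all $K$. We put $\mathbb T=\mathbb R/\mathbb Z$ and use these standard facts.

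- **(L1)** A lattice of rank $m$ and determinant $\Delta$ that contains $m$ independent vectors of length $O(Y)$ has $O(Y^m/\Delta)$ points of length $O(Y)$. Hence any rank two lattice has $O(1+Y^2/\Delta)$ primitive points of length $O(Y)$.
- **(L2)** A sublattice of $\mathbb Z^n$ of determinant $\Delta$ has a basis of vectors of length $O(\Delta)$. A primitive sublattice has the same determinant as its orthogonal complement.
- **(L3)** (Schmidt [6].) For $n\ge3$, there are $O(\Delta^n)$ primitive rank two sublattices of $\mathbb Z^n$ of determinant at most $\Delta$.
- **(L4)** Any $m$ independent integral linear forms define a measure-preserving map $\mathbb T^N\to\mathbb T^m$.

## 3. Quaternion coordinates and small $n$

Sections 3–6 prove Theorem A. Choose anticommuting pure quaternions $e_1,e_2,e_3$ with $e_j^2=b_j\in\mathbb Q^\times$. Write $\gamma_i=x_i/a_i+\sum_jv_{ij}e_j$, and let $v_1,v_2,v_3$ be the columns of $v=(v_{ij})$. With $Q(z)=\sum a_iz_i^2$ and $Q^*(x)=\sum x_i^2/a_i$,
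$$P(\gamma)=Q^*(x)+\sum_jb_jQ(v_j)+2\sum_j(x\cdot v_j)e_j.$$
After a dilation, we are counting $(x,v)\in\mathbb Z^n\times\mathbb Z^{n\times3}$ with
$$F(x,v)=0,\qquad x\cdot v_1=x\cdot v_2=x\cdot v_3=0.$$
Here $F$ is a nonsingular integral diagonal form proportional to $Q^*(x)+\sum b_jQ(v_j)$. The weight $\phi$, extended by zero, has some period $M$. If originally $\phi=1$, then
$$\phi(\lambda x,\lambda v)=\phi(x,v)\qquad\text{for }(\lambda,M)=1.\tag{1}$$

Write $\Sigma=\Sigma_0+\Sigma^*$, where $\Sigma_0$ collects the terms with $x=0$. We show in §5 that
$$\Sigma_0=c_1X^{3n-2}+O(X^{3n/2})\qquad(n\ge2).\tag{2}$$
When $x\neq0$ we always write $x=ku$, with $k\ge1$ and $u$ primitive.

**The case $n=2$.** Here $v_j=t_j(u_2,-u_1)$, and the equation becomes $Q^*(u)(k^2+a_1a_2\sum b_jt_j^2)=0$. If $Q^*(u)\ne0$, the $t_j$ determine $k$. This gives $\ll\sum_u(X/|u|)^3\ll X^3$ solutions. The solutions with $Q^*(u)=0$ are the points with $x\ne0$ on the subspaces in part 4. They contribute $c'X^4+O(X^3)$.

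**The case $n=3$.** Suppose first that $Q^*(u)\neq0$. Then $Q$ is nondegenerate on the lattice $u^\perp$, and some $Q(v_j)$ is nonzero. Fix $k$ and the other two columns, in $O((X/|u|)(X^2/|u|)^2)$ ways. The divisor bound for binary quadratic forms leaves $O(X^\varepsilon)$ choices of $v_j$. Summing over $u$ gives $O(X^{5+\varepsilon})$.

Suppose instead that $Q^*(u)=0$. Then $u^\perp$ has a basis $w,w'$, where $w$ is proportional to $(u_i/a_i)_i$ and spans the radical. Thus $|w|\asymp|u|=\det u^\perp$. Writing $v_j=s_jw+t_jw'$, we get $t_j\ll X$ and $\sum b_jt_j^2=0$. There are $O(X^{1+\varepsilon})$ choices of $t$, and then $O((X/|u|)^4)$ choices of $(k,s)$. The total is again $O(X^{5+\varepsilon})$.

Together with (2), this proves Theorem A for $n=2,3$.

## 4. A fourth moment estimate

**Lemma 1.** *Let $A_0,\dots,A_3$ be fixed nonzero integers. Let $|w(x,v)|\le1$, with $w$ supported on $(x,v)\in\mathbb Z\times\mathbb Z^3$ of size $O(X)$ with $x\ne0$. Then*
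$$\int_{\mathbb T}\int_{\mathbb T^3}\Big|\sum_{x,v}w(x,v)\,e\Big(\alpha\big(A_0x^2+\textstyle\sum_j A_jv_j^2\big)+x\,\beta\cdot v\Big)\Big|^4d\beta\,d\alpha\lesssim X^8 .$$

*Proof.* On $\mathbb Z^4$ put $B(y,z)=y_1z_1+y_2z_2-y_3z_3-y_4z_4$ and $B(y)=B(y,y)$. The integral is at most the number of $x,v_1,v_2,v_3\in\mathbb Z^4$ of size $O(X)$ with
$$x\ne0,\qquad B(x,v_j)=0,\qquad A_0B(x)+\sum_j A_jB(v_j)=0.$$
Write $x=ku$ and $L_u=\{y\in\mathbb Z^4:B(u,y)=0\}$. Given $u$, there are $O(X^4/|u|^2)$ choices of $(k,v_3)$, by (L1) and (L2). By Cauchy–Schwarz, the number of $(v_1,v_2)$ is then at most the number of $v,v'\in L_u$ of size $O(X)$ with $B(v)=B(v')$.

Put $y=v+v'$ and $z=v-v'$. The integral is then $\ll X^4\sum|u|^{-2}$, summed over pairwise $B$-orthogonal triples $(u,y,z)$ of size $O(X)$ with $u$ primitive. The terms with $y=0$ or $z=0$ contribute $\ll X^7\sum_{|u|\ll X}|u|^{-3}\ll X^8$.

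In the other terms, write $y$ and $z$ as multiples of primitive vectors. It then suffices to prove the following. For $1\le H_1\le H_2\le H_3\ll X$, the number of pairwise orthogonal primitive triples with $|u_i|\asymp H_i$ is
$$\lesssim X^2H_1^2H_2H_3.\tag{3}$$
We use the fact that $B(u_1)=m$ has $O(H_1^{2+\varepsilon})$ solutions, uniformly in $m$.

If $u_2=\pm u_1$, then $B(u_1)=0$. There are $O(H_1^{2+\varepsilon}H_3^3/H_1)$ such triples, which is acceptable.

Otherwise, let $W$ be the primitive rank two lattice containing $u_1,u_2$, and put $\Delta=\det W$. There are $O(1+H_3^2/\Delta)$ choices of $u_3$, and $O(H_1^3H_2^3)$ pairs $(u_1,u_2)$. So (3) follows from
$$\sum_{u_1,u_2}\Delta^{-1}\lesssim H_1^2H_2^2 .\tag{4}$$
To prove (4), fix $u_1$ and put $m=B(u_1)$.

*Suppose $m\ne0$.* We have $\Delta=|u_1\wedge u_2|/g$, where $g$ is the gcd of the coordinates of $u_1\wedge u_2$. The vector $mu_2=B(u_1,u_1)u_2-B(u_1,u_2)u_1$ is a contraction of $u_1\wedge u_2$ with $u_1$. Hence
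$$g\mid m,\qquad |u_1\wedge u_2|\gg|m|H_2/H_1.$$
Moreover $u_2$ lies in $L_{u_1}\cap(\mathbb Zu_1+g\mathbb Z^4)$. This lattice has index at least $g^2$ in $L_{u_1}$, and each of its rank two sublattices has determinant at least $g$. By (L1), the number of primitive $u_2$ with a given $g$ is
$$\ll1+\frac{H_2^2}g+\frac{H_2^3}{g^2H_1}\ll \frac{H_2^3}{gH_1}.$$
Therefore $\sum_{u_2}\Delta^{-1}\lesssim H_2^2/|m|$. Summing over $u_1$ gives the bound (4).

*Suppose $m=0$.* Then $u_1\in W\subset L_{u_1}$. The Euclidean projection of $L_{u_1}$ orthogonally to $u_1$ has rank two and determinant $1$. In it, $W$ corresponds to a primitive vector of length $\Delta/|u_1|$. So there are $O(1+\Delta^2/H_1^2)$ lattices $W$ in a dyadic range of $\Delta$, and each contains $O(H_2^2/\Delta)$ vectors $u_2$. Thus $\sum_{u_2}\Delta^{-1}\lesssim H_2^2$, and (4) follows again. ∎

## 5. Poisson summation and the terms of high rank

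We have $\Sigma=\iint S\,d\beta\,d\alpha$ over $\mathbb T\times\mathbb T^3$, where
$$S(\alpha,\beta)=\sum_{x,v}\phi(x,v)f(x/X,v/X)\,e\big(\alpha F(x,v)+(x\otimes\beta)\cdot v\big)$$
and $x\otimes\beta=(x_i\beta_j)$. Use the Farey dissection of order $\lfloor X\rfloor$ to write $\alpha=b/q+\tau/X^2$. Put
$$\tilde q=Mq,\qquad T=1+|\tau|,\qquad r=qT,\qquad V=X^3r^{-3/2}.$$
Then $r\le2X$. Every $(q,b,\tau)$ with $(b,q)=1$ and $r\le X/2$ occurs, and
$$\operatorname{meas}\{\alpha:r\le R\}\ll R^2X^{-2}.\tag{5}$$

Poisson summation in $v$ gives
$$S=X^{3n}\sum_{x\in\mathbb Z^n}\sum_{c\in\mathbb Z^{n\times3}}g(x,c)\,I_\tau\Big(\frac xX,\ X\Big(\frac c{\tilde q}-x\otimes\beta\Big)\Big),\tag{6}$$
where
$$g(x,c)=\mathbb E_v\,\phi(x,v)\,e\Big(\frac{bF(x,v)}q+\frac{c\cdot v}{\tilde q}\Big),\qquad I_\tau(y,\xi)=\int f(y,z)e(\tau F(y,z)-\xi\cdot z)\,dz .$$
These satisfy
$$g\ll q^{-3n/2},\qquad \partial_y^\mu\partial_\xi^{\mu'}I_\tau\ll T^{|\mu|-3n/2}(1+|\xi|/T)^{-K}.\tag{7}$$
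The first is the Gauss sum bound, applied on residue classes modulo $M$. The second follows from Fresnel's integral and Parseval's identity when $|\xi|\ll T$, and from integration by parts otherwise.

So each term of (6) vanishes unless $|x|\ll X$, and is
$$\ll V^n\big(1+X|c-\tilde q\,x\otimes\beta|/r\big)^{-K}.\tag{8}$$

Write $S=S_0+S_1+S_2+S_3$. Here $S_0$ collects the terms with $x=0$. The sums $S_1,S_2,S_3$ collect the terms with $x\neq0$ for which the $n\times4$ matrix $(x|c)$ has rank $1$, rank $2$ and rank at least $3$, respectively.

**Proof of (2).** We have $\Sigma_0=\int S_0\,d\alpha$. By (8), the terms of $S_0$ with $c\ne0$ total $O(V^n(r/X)^K)=O(X^{3n/2})$. The term $c=0$ gives $X^{3n-2}$ times a truncation of the singular series and integral defining $c_1$. By (5) and (7), completing these costs $O(X^{3n-2}X^{2-3n/2})$. ∎

From now on $n\ge4$. Put $\delta=rX^{\varepsilon-1}$. Call a row $(x,c)\in\mathbb Z\times\mathbb Z^3$ *short* if $|x|\le X^{1+\varepsilon}$ and $|c-\tilde qx\beta|\le\delta$. By (8), the matrices having a row that is not short contribute negligibly.

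Let $\mathcal N_{n,j}$ be the number of $n\times4$ matrices $(x|c)$ of rank $j$ with $x\ne0$ and all rows short. Then $S_j\ll V^n\mathcal N_{n,j}$ for $j=1,2$, up to negligible terms.

**Lemma 2.** *For $n\ge4$,*
$$\iint_{r\asymp R}V^n\mathcal N_{n,1}\lesssim X^{4n-8}R^{5-3n/2},\qquad \iint_{r\asymp R}V^n\mathcal N_{n,2}\lesssim X^{3n-6}R^{4-n/2}.$$

*Proof.* Fix $\alpha$, $x=ku$, and a class of $c$ modulo $u\otimes\mathbb Z^3$. Unfolding the $\beta$-integral bounds the contribution of this class by
$$\operatorname{vol}\{s\in\mathbb R^3:|c+u\otimes s|\ll\delta\}\ll(\delta/|u|)^3.$$
The contribution vanishes unless $|c^\perp|\ll\delta$, where $c^\perp$ is obtained by projecting the columns of $c$ orthogonally to $u$.

In rank one only the zero class occurs. So
$$\int\mathcal N_{n,1}\,d\beta\lesssim\delta^3\sum_{|u|\lesssim X}X|u|^{-4}\lesssim r^3X^{n-6}.$$

In rank two, the columns of $(x|c)$ lie in a unique primitive rank two lattice $W$, of determinant $\Delta$ say. Fix an orientation of each $W$, and extend $u$ to a positive basis $u,u'$. Then
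$$c\equiv u'\otimes h\ \text{ for a unique }h\in\mathbb Z^3\setminus\{0\},\qquad |c^\perp|=\Delta|h|/|u|.\tag{9}$$
If $|u|\asymp H$, we need $\Delta|h|\ll\delta H\lesssim H$. By (L1) and (L3), the number of triples $(h,W,u)$ is
$$\lesssim\sum_{0<|h|\lesssim H}H^2(\delta H/|h|)^{n-1}\lesssim H^2(\delta H)^{n-1}.$$
Multiply by $(X/H)(\delta/H)^3$ and sum over dyadic $H\lesssim X$. This gives $\int\mathcal N_{n,2}\,d\beta\lesssim r^{n+2}X^{-4}$. Now apply (5). ∎

**Proposition 3.** *For $n\ge4$, we have $\iint|S_3|\lesssim X^{5n/2-2}$.*

*Proof.* Let $\nu$ be the number of short rows. Let $\mathfrak m$ be the set of $(\alpha,\beta)$ for which they generate a lattice of rank $j\ge3$. Off $\mathfrak m$, the sum $S_3$ is negligible.

On $\mathfrak m$, apply the map $(x,c)\mapsto(xX^{-1-\varepsilon},(c-\tilde qx\beta)/\delta)$ to this lattice. The image has determinant at least $\min(X^{-1-\varepsilon}\delta^{1-j},\delta^{-j})$. Indeed, a basis matrix either has a nonzero $j\times j$ minor involving the $x$-column, or has zero $x$-column. In either case some nonzero integral minor is unchanged by the shear.

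By (L1), we get $1\le\nu\lesssim X\delta^{j-1}\lesssim r^2/X$. Hence on $\mathfrak m$,
$$V\nu\lesssim X^{5/2}\quad\text{and}\quad r\gtrsim X^{1/2}.$$
By (5), the second bound gives $\iint_{\mathfrak m}V^4\lesssim X^8$.

Since $S_3=S-S_0-S_1-S_2$, it suffices to bound each of these four sums on $\mathfrak m$ by $(V\nu)^{n-4}$ times a function whose integral over $\mathfrak m$ is $\lesssim X^8$.

For $S_0$, this follows from $S_0\ll V^n$.

For $S_1$ and $S_2$, select four rows, including one with $x_i\ne0$. This shows that
$$\mathcal N_{n,1}+\mathcal N_{n,2}\ll\nu^{n-4}(\mathcal N_{4,1}+\mathcal N_{4,2}),$$
and we apply Lemma 2 with $n=4$.

For $S$, split $\phi$ into residue classes, and write $f$ as a product cutoff times a Fourier series. The coefficients decay rapidly, our bounds depend polynomially on the frequency, and $\mathfrak m$ does not depend on it. So we may assume $S=\theta_1\cdots\theta_n$, where $\theta_i$ is a sum over the $i$th row of $(x|v)$.

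The one-row case of (8) gives $\theta_i\ll V\nu$. The part of $\theta_i$ with $x_i=0$ is $O(V)$, and Lemma 1 applies to the rest. Hence $\iint_{\mathfrak m}|\theta_i|^4\lesssim X^8$. Hölder's inequality for $\theta_1\theta_2\theta_3\theta_4$ finishes the proof. ∎

For $n=4$, Lemma 2 and Proposition 3 give $\Sigma^*\lesssim X^8$. This completes part 3 of Theorem A.

## 6. The terms of rank one and two

Let $n\ge5$. By Lemma 2, restricting $S_1$ to $r\le X/2$ costs $\lesssim X^{5n/2-3}$. If $n\le8$, all of $S_2$ contributes $\lesssim X^{5n/2-2}$, and we set $c_4=0$. If $n\ge9$, restricting $S_2$ to $r\le X^{1/2}$ costs $\lesssim X^{11n/4-4}$.

Let $\omega$ be a unit vector, and let $\xi$ have columns orthogonal to $\omega$. Define
$$G_q(k,u,c)=\sum_{\substack{b\bmod q\\(b,q)=1}}\ \sum_{m\in(\mathbb Z/\tilde q)^3}g(ku,c+u\otimes m),\qquad J_\tau(t,\omega,\xi)=\int_{\mathbb R^3}I_\tau(t\omega,\xi+\omega\otimes s)\,ds .$$
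By (7),
$$G_q\ll q^{4-3n/2},\qquad J_\tau\ll T^{3-3n/2}(1+|\xi|/T)^{-K}.\tag{10}$$

Fix $x=ku$ and a class of $c$ modulo $u\otimes\mathbb Z^3$. Sum the corresponding terms of (6) over $b$, and integrate over $\beta$. Since $g$ has period $\tilde q$, the integral unfolds, and the result is
$$X^{3n-3}|u|^{-3}\,G_q(k,u,c)\,J_\tau\big(k|u|/X,\ u/|u|,\ Xc^\perp/\tilde q\big).\tag{11}$$
Let $X^{3n-3}U_j(q,\tau)$ be the sum of (11) over all terms of rank $j$. Then $S_j$ contributes $X^{3n-5}\int U_j\,d\varpi$ over the restricted range of $r$. Here $\int d\varpi$ means $\sum_q\int d\tau$, so that
$$\varpi\{r\le R\}\ll R\log2R.\tag{12}$$

### 6.1 Sums over primitive vectors

Let $\Gamma\subset\mathbb Z^n$ be a lattice of rank $m\ge2$ and determinant $\Delta$. Consider a function $\Psi(u,y)$ of a primitive class $u\in\Gamma/\tilde q\Gamma$ and of $y\in\Gamma\otimes\mathbb R$. Let $\langle\Psi\rangle$ be its average over $u$, and put
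$$\mathcal E(\Psi)=\sum_{u\in\Gamma\text{ primitive}}\Psi(u,u)-\frac1{\zeta(m)\Delta}\int\langle\Psi\rangle\,dy.$$
Set $\sigma=\Theta+\varepsilon$.

**Lemma 4.** *Suppose that $\Psi$ is supported on $H/2\le|y|\le2H$, with $\partial_y^\mu\Psi\ll_\mu(T/H)^{|\mu|}$. If $\Theta<1$, suppose also that $\Psi(\lambda u,y)=\Psi(u,y)$ for $(\lambda,\tilde q)=1$. Then, with $L=r\Delta$,*
$$\mathcal E(\Psi)\ll Tq^\varepsilon\min(H^m,\ H^\sigma L^{m-\sigma}).$$

*Proof.* The bound $O(H^m)$ is trivial, so assume $H\ge L$. Extend $\Psi$ by zero to imprimitive classes. By Möbius inversion, $\mathcal E(\Psi)=\sum_{(\ell,\tilde q)=1}\mu(\ell)\mathcal D(\ell)$, where
$$\mathcal D(\ell)=\sum_{u\in\Gamma}\Psi(\ell u,\ell u)-\frac1{\ell^m\Delta}\int\mathbb E_u\Psi(u,y)\,dy$$
and $\mathbb E_u$ runs over all classes.

By (L2), nonzero vectors in the dual of $\tilde q\Gamma$ have length $\gg1/(q\Delta)$. Poisson summation and the trivial bound therefore give
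$$\mathcal D(\ell)\ll(H/\ell)^m\min(1,\ell L/H)^K.\tag{13}$$
Summing over $\ell$ gives $O(HL^{m-1})$, which suffices if $\Theta=1$.

If $\Theta<1$, replace $\Psi(\ell u,\ell u)$ by $\Psi(u,\ell u)$. Then $\mathcal D$ is a smooth function of real $\ell>0$. Moreover $\ell\mathcal D'(\ell)$ is the same expression formed with $y\cdot\nabla_y\Psi$, so it satisfies (13) with an extra factor $T$.

The classical bound $\sum_{\ell\le t}\mu(\ell)\ll t^\sigma$ implies
$$\sum_{\ell\le t,\ (\ell,\tilde q)=1}\mu(\ell)\ll t^\sigma\prod_{p\mid\tilde q}(1-p^{-\sigma})^{-1}\ll q^\varepsilon t^\sigma.$$
Partial summation now gives $\mathcal E(\Psi)\ll Tq^\varepsilon L^m(H/L)^\sigma$. ∎

Fix a smooth dyadic partition of unity $\sum_{H\in2^{\mathbb Z}}\psi(|y|/H)=1$. For general $\Psi$, define $\mathcal E(\Psi)=\sum_H\mathcal E(\psi(|y|/H)\Psi)$. Say that $\Psi$ has *size* $w(H)$ if
$$\partial_y^\mu\Psi\ll_\mu q\,r^{3-3n/2}\,w(H)\,(T/H)^{|\mu|}\qquad(|y|\asymp H).$$
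Lemma 4 then gives
$$\mathcal E(\Psi)\ll r^{4-3n/2+\varepsilon}\sum_Hw(H)\min\big(H^m,\ H^\sigma(r\Delta)^{m-\sigma}\big).\tag{14}$$

Two observations verify the hypotheses for the functions used below.

*Derivatives.* Differentiate (11) under the integral defining $J_\tau$, treating $u$ as a real variable $y$. On the support, $|k|/X\ll1/H$. By (7), each derivative costs $O((T+|\xi|+|s|)/H)$. The rapid decay in (7) reduces this to $O(T/H)$.

*Invariance.* We have
$$G_q(k,u,c)=\tilde q^{\,3-3n}\sum_b\ \sum_{\substack{v\bmod\tilde q\\ u\cdot v_j\equiv0}}\phi(ku,v)\,e\Big(\frac{bF(ku,v)}q+\frac{c\cdot v}{\tilde q}\Big).$$
Under (1), the substitution $v\mapsto\lambda v$ shows that $G_q(k,\lambda u,\lambda^{-1}c)=G_q(k,u,c)$ for units $\lambda$ modulo $\tilde q$.

### 6.2 Rank one

Take $\Gamma=\mathbb Z^n$ and write $\omega=y/|y|$. By the symmetry $(k,u)\mapsto(-k,-u)$, we have $U_1=\sum_u\Psi(u,u)$, where
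$$\Psi(u,y)=\tfrac12|y|^{-3}\sum_{k\ne0}G_q(k,u,0)J_\tau(k|y|/X,\omega,0).$$
Write $\Psi=X\Psi_2+\Psi_3+\Psi_*$, where
$$\Psi_2=\tfrac12|y|^{-4}\,\mathbb E_kG_q(k,u,0)\int_{\mathbb R}J_\tau(t,\omega,0)\,dt,\qquad \Psi_3=-\tfrac12|y|^{-3}G_q(0,u,0)J_\tau(0,\omega,0).$$
The functions $\Psi_2$ and $\Psi_3$ do not depend on $X$. They have sizes $H^{-4}$ and $H^{-3}$. The remainder $\Psi_*$ has size
$$(XH^{-4}+H^{-3})\min(1,rH/X)^K.$$
For $H\ge X/r$, this follows by bounding the three terms separately. For $H<X/r$, apply Poisson summation in $k$ modulo $\tilde q$. Then $\Psi_*$ is the sum of the nonzero frequencies $l$. These involve the Fourier transform of $J_\tau(\cdot,\omega,0)$ at $lX/(\tilde q|y|)$, which supplies a factor $(|l|X/(rH))^{-K}$.

Rescaling $y$ by $X$ in $\int\langle\Psi\rangle\,dy$, we obtain
$$U_1=C_0X^{n-3}+\mathcal E(\Psi_2)X+\mathcal E(\Psi_3)+\mathcal E(\Psi_*),$$
where
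$$C_0=\frac1{\zeta(n)}\sum_{k\ge1}k^{3-n}\langle G_q(k,\cdot,0)\rangle\int|y|^{-3}J_\tau(|y|,\omega,0)\,dy.$$
Since $n\ge5$, (10) and (14) give
$$C_0\ll r^{4-3n/2},\qquad\mathcal E(\Psi_2)\ll r^{-n/2+\varepsilon},\qquad\mathcal E(\Psi_3)\ll r^{1-n/2+\varepsilon}.$$
By (12), these three functions are $\varpi$-integrable. Let $c_0,c_2,c_3$ be their integrals. Each tail $r>X/2$ contributes $\lesssim X^{5n/2-3}$ to $\Sigma$.

For $\Psi_*$, the terms of (14) increase geometrically up to $H=\max(r,X/r)$ and then decrease geometrically. Hence
$$\mathcal E(\Psi_*)\lesssim\begin{cases}X^{\sigma-3}\,r^{8-2\sigma-n/2},&r\le X^{1/2},\\ Xr^{-n/2},&X^{1/2}<r\le X/2.\end{cases}\tag{15}$$
By (12), this contributes $\lesssim X^{3n-8+\sigma}+X^{11n/4-7/2}$ to $\Sigma$.

It remains to identify $c_0$. We have $|y|^{-3}J_\tau(|y|,\omega,0)=\int_{\mathbb R^3}I_\tau(y,-y\otimes\beta)\,d\beta$, so the integral over $y$ and $\tau$ is $\mathfrak J$.

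For $\beta\in(\mathbb Q/\mathbb Z)^3$, the mean $\mathbb E_v\,\phi\,e(bF/q+(x\otimes\beta)\cdot v)$ equals $g(x,\tilde qx\otimes\beta)$ if $\tilde qx\otimes\beta$ is integral, and is zero otherwise. For $x=ku$, its sum over $b$ and $\beta$ is therefore $k^3G_q(k,u,0)$.

The vectors $x$ with a given $k$ have density $k^{-n}/\zeta(n)$, and $u$ is equidistributed among primitive classes. So the sum over $q$ and $k$ is $\mathfrak S$. By (7), these rearrangements are absolutely convergent for $n\ge5$. Thus $c_0=\mathfrak S\mathfrak J$.

### 6.3 Rank two

Let $n\ge9$ and $r\le X^{1/2}$. By (9),
$$U_2=\sum_{W}\sum_{h\ne0}\sum_{k\ge1}\ \sum_{u\in W\text{ primitive}}\Psi_{W,h,k}(u,u),$$
where
$$\Psi_{W,h,k}(u,y)=|y|^{-3}G_q(k,u,u'\otimes h)\,J_\tau\Big(\frac{k|y|}X,\ \frac y{|y|},\ \frac{X\Delta}{\tilde q|y|^2}\,\iota y\otimes h\Big)$$
and $\iota$ is rotation through a right angle in $W\otimes\mathbb R$.

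The factor $G_q$ depends only on $u$ modulo $\tilde qW$. Under (1) it is invariant under units, since replacing $u$ by $\lambda u$ replaces $u'$ by $\lambda^{-1}u'$. The function $\Psi_{W,h,k}$ vanishes unless $kH\ll X$, and it has size
$$H^{-3}\big(1+X\Delta|h|/(rH)\big)^{-K}.$$
By (L3), for $Z>0$ and $-1\le j\le2$,
$$\sum_W\sum_{h\neq0}\Delta^j(1+\Delta|h|/Z)^{-K}\ll Z^{n+j}.\tag{16}$$

Take $\Gamma=W$. Rescaling $y$ by $X$ shows that the integrals $(\zeta(2)\Delta)^{-1}\int\langle\Psi_{W,h,k}\rangle\,dy$ sum to $C_4X^{-1}$, where $C_4$ does not depend on $X$. By (16) with $j=-1$,
$$C_4X^{-1}\ll r^{4-3n/2}\sum_{H\ll X}\frac XH\,H^{-1}\Big(\frac{rH}X\Big)^{n-1}\ll X^{-1}r^{3-n/2}.$$
So $c_4=\int C_4\,d\varpi$ converges. Its tail $r>X^{1/2}$ contributes $\lesssim X^{11n/4-4}$ to $\Sigma$.

By (14), and (16) with $j=2-\sigma$,
$$\sum_{W,h,k}|\mathcal E(\Psi_{W,h,k})|\lesssim r^{4-3n/2}\sum_{H\ll X}\frac XH\,H^{\sigma-3}r^{2-\sigma}\Big(\frac{rH}X\Big)^{n+2-\sigma}\ll X^{\sigma-3}r^{8-2\sigma-n/2}.$$
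This is the same bound as in (15).

The total error in $\Sigma$ is therefore
$$\lesssim X^{5n/2-2}+X^{11n/4-7/2}+X^{3n-8+\Theta},$$
which proves part 1 of Theorem A.

### 6.4 The third term occurs

Let $\phi=1$, and reorder so that $a_1a_2>0$. Let $E$ be the subspace on which $\gamma_1$ is scalar and $\gamma_2,\dots,\gamma_n$ are pure. Then $F|_E$ is a nonsingular form in $3n-2$ variables. It has a real zero with $\gamma_1=1$ and $\gamma_2^2=-a_1/a_2$. Choose $f\ge0$, supported in $x\neq0$ and positive at this zero. The Hardy–Littlewood constant $c_E$ of $F|_E$ is then positive.

Let $f_\vartheta=f\cdot\chi\big((x_2,\dots,x_n)/(\vartheta|x|)\big)$, where $\chi$ is an even bump function with $\chi(0)=1$, and $\vartheta$ is small. This multiplies $\Psi_2$ by the same cutoff. The vectors $u=\pm(1,0,\dots,0)$ contribute exactly $c_E$ to $c_2=\int\mathcal E(\Psi_2)\,d\varpi$.

To bound the rest, put $L=r/\vartheta$. At height $H$, the supporting cone has volume $O(\vartheta^{n-1}H^n)$. It contains $O(\vartheta^{n-1}H^n)$ integer points off its axis, and $O(H)$ on it. So the remaining terms with $H\le L$ contribute
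$$\ll r^{4-3n/2}\vartheta^{n-1}L^{n-4}=\vartheta^3r^{-n/2}.$$

For $H>L$, repeat the proof of (13) with $T/\vartheta$ in place of $T$. The factor $(H/\ell)^n$ improves to $\vartheta^{n-1}(H/\ell)^n+(H/\ell)\mathbf 1_{\ell\le2H}$. The sum over $\ell$ is then $O(Hr^{n-1}\log L)$, so these $H$ contribute $O(\vartheta^3r^{-n/2}\log L)$.

By (12), $c_2(f_\vartheta)\to c_E>0$ as $\vartheta\to0$. This proves part 2 and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Notation in this section is independent of §§3–6. Let $\mathbb K$ be the centre of $D$, and put $k=[\mathbb K:\mathbb Q]$, so that $N=kd^2$. The letter $C$ denotes sufficiently large constants.

Fix an order $\mathcal O\cong\mathbb Z^N$, with sup norm $|\cdot|$. After scaling, $a_i\in\mathcal O$ and $\phi$ is a function on $\mathcal O^n$ of period $M$. Identify $\operatorname{Hom}(\mathcal O,\mathbb T)$ with $\mathbb T^N$, and let $\|\cdot\|$ be the sup distance to $0$.

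For $\alpha\in\mathbb T^N$ and $h\in\mathcal O$, define $\alpha_h\in\mathbb T^N$ by $\alpha_h(g)=\alpha(hg+gh)$. Put
$$\mathcal B(Y)=\{h\in\mathcal O:|h|<Y,\ \|\alpha_h\|<YX^{-2}\},\qquad\nu(Y)=\#\mathcal B(Y),\qquad\kappa(\alpha)=X^N/\nu(X).$$
Let $\mathcal H(Y)$ be the $\mathbb Q$-span of $\mathcal B(Y)$.

The pairing $\alpha_h(g)$ is symmetric, so Davenport's shrinking lemma [3, Lemma 12.6] applies. It states that
$$\nu(Y_2)\ll(Y_2/Y_1)^N\nu(Y_1)\qquad(1\le Y_1\le Y_2\le X).\tag{17}$$
The pigeonhole principle gives $\nu(CY)\ll\nu(Y)$, so (17) extends to $Y_2\ll X$. In particular, $\nu(Y)\gg Y^N/\kappa(\alpha)$ for $1\le Y\le X$.

**Proposition 5.** *For $Z\ge1$,*
$$\operatorname{meas}\{\alpha:\kappa(\alpha)\le Z\}\ll Z^\lambda X^{-2N},$$
*where $\lambda=2$ for odd $d$, $\lambda=3$ for $d=2$, and $\lambda=24/7+\varepsilon$ for even $d\ge4$.*

### 7.1 Three lemmas

Let $\mathcal Z$ be the set of $h\in D$ for which $h$ and $-h$ have the same reduced characteristic polynomial. For odd $d$, comparing reduced norms shows that $\mathcal Z=\{0\}$. For $d=2$, it is the space of pure quaternions.

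**Lemma 6.** *The $\mathbb Q$-linear map $g\mapsto hg+gh$ is invertible if $h\notin\mathcal Z$, and has rank at least $N/2$ if $h\ne0$. For even $d\ge4$, every $\mathbb Q$-subspace contained in $\mathcal Z$ has dimension at most $5N/8$.*

*Proof.* Suppose $hg+gh=0$ with $g,h\ne0$. Then $ghg^{-1}=-h$, so $h\in\mathcal Z$ and $h\notin\mathbb K$. The kernel is $g$ times the centraliser of $h$. This centraliser is a proper division subalgebra, so it has dimension at most $N/2$.

For the last claim we use the Borel fixed point method, as in [4]. The complex span of the subspace in $D\otimes_{\mathbb K}\mathbb C=M_d(\mathbb C)$ consists of matrices whose spectrum is symmetric about $0$. The spaces of a given dimension with this property form a projective variety that is stable under conjugation. So we may assume that our space is stable under conjugation by invertible upper triangular matrices.

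The space is then spanned by diagonal matrices and matrix units $E_{ij}$. Its diagonal part lies in a finite union of spaces of dimension $d/2$, so that part has dimension at most $d/2$.

If the space contains $E_{ij}$ with $i>j$, then it contains $[E_{ji},E_{ij}]=E_{jj}-E_{ii}$. Two such pairs $\{i,j\}$ cannot share an index, since that would produce the spectrum $1,1,-2,0,\dots,0$. So there are at most $d/2$ such pairs.

The complex dimension is thus at most $d(d-1)/2+d\le5d^2/8$. The original $\mathbb Q$-dimension is at most $k$ times as large. ∎

**Lemma 7.** *Let $t\le3$. If a polynomial map of bounded degree does not vanish identically on $\mathcal H(Y)^t$, then it is nonzero at $\gg\nu(Y)^t$ points of $\mathcal B(CY)^t$. Consequently, for $1\le Y\le X$,*
$$\operatorname{meas}\{\alpha:\kappa(\alpha)\le Z,\ \mathcal H(Y)\not\subset\mathcal Z\}\ll ZY^NX^{-2N}.\tag{18}$$

*Proof.* Choose a basis of $\mathcal H(Y)^t$ inside $\mathcal B(Y)^t$. Any point can be moved off the zero set by adding a combination of basis vectors with bounded integer coefficients. This proves the first claim.

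So for each $\alpha$ in (18), there are $\gg Y^N/Z$ elements of $\mathcal B(CY)\setminus\mathcal Z$. There are $O(Y^N)$ candidates $h\notin\mathcal Z$. By Lemma 6 and (L4), each lies in $\mathcal B(CY)$ for a set of $\alpha$ of measure $O((Y/X^2)^N)$. Markov's inequality gives (18). ∎

**Lemma 8.** *Suppose that $1\le Y_1\le Y\le X$, that $\mathcal B(Y_1)=\{0\}$, and that $\dim\mathcal H(Y)\le s$. Then $\nu(Y)\ll Y^sY_1^{-s/2}$.*

*Proof.* Let $\Lambda$ be the lattice of pairs $(h,X^2z)$, where $h\in\mathbb Z^N$, $z\in\mathbb R^N$ and $z\equiv\alpha_h\pmod1$. Then $\nu(Y)$ counts the points of $\Lambda$ of norm less than $Y$. Let $\Lambda'$ be the lattice that these points generate. Let $m$ be its rank, and let $j$ be the rank of $\Lambda'\cap\{h=0\}$.

This intersection has determinant at least $X^{2j}$. The projection of $\Lambda'$ to the $h$-coordinates is an integral lattice of rank $m-j\le s$. Hence $\det\Lambda'\ge X^{2j}$, and (L1) gives
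$$\nu(Y)\ll Y^{s+j}X^{-2j}\le Y^{s-j}.$$
The points of $\Lambda'$ are also $Y_1$-separated, so $\nu(Y)\ll(Y/Y_1)^{s+j}$. Take the geometric mean of the two bounds. ∎

### 7.2 Proof of Proposition 5

The bound is trivial if $Z\gg X^N$. So assume that $Z$ is at most a small multiple of $X^N$, and let $\kappa(\alpha)\le Z$.

**Odd $d$.** Take $Y=CZ^{1/N}$. Then $\nu(Y)>1$, so $\mathcal H(Y)\not\subset\mathcal Z$. Now (18) gives $Z^2X^{-2N}$.

**Even $d\ge4$.** Let $Y_1\le Y$ be the largest powers of two in $[1,X]$ with $\mathcal B(Y_1)=\{0\}$ and $\mathcal H(Y)\subset\mathcal Z$, respectively. Put $A=Y^N$ and $B=Y_1^N$. By (17) and Lemmas 6 and 8,
$$A^{3/8}B^{5/16}\ll Z.$$
So only $O(\log^22Z)$ pairs $(Y_1,Y)$ occur, and we fix one. Since $Y_1\ll Z^{1/N}$, we have $2Y_1\le X$. Thus $\mathcal B(2Y_1)$ contains some $h_1\neq0$, for which there are $O(B)$ candidates.

*Suppose $2Y>X$.* By Lemma 6, each candidate $h_1$ imposes at least $N/2$ independent conditions on $\alpha$. So the measure is
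$$\ll\min\big(1,\ B(Y_1/X^2)^{N/2}\big)\asymp X^{-2N}\min(A^2,AB^{3/2}).$$
The last minimum is at most $A^{9/7}B^{15/14}\ll Z^{24/7}$.

*Suppose $2Y\le X$.* Then (18) gives the bound $ZAX^{-2N}$. For a second bound, note that $\mathcal B(CY)\setminus\mathcal Z$ has $\gg A/Z$ elements $h$, by Lemma 7.

Given $(h_1,h)$, choose $N/2$ independent coordinates of $\alpha_{h_1}$. Complete them to $N$ independent linear forms in $\alpha$ using coordinates of $\alpha_h$. By (L4), each pair occurs on a set of measure $O((AB)^{1/2}X^{-2N})$.

There are $O(AB)$ pairs, so Markov's inequality gives the bound $ZA^{1/2}B^{3/2}X^{-2N}$. The geometric mean of the two bounds is
$$Z(AB)^{3/4}X^{-2N}\ll Z^{17/5}X^{-2N},$$
and $17/5<24/7$.

**The case $d=2$.** We may take $\mathcal O=\mathcal O_{\mathbb K}\oplus\bigoplus_{j=1}^3\mathcal O_{\mathbb K}e_j$, with anticommuting $e_j$ and $e_j^2=b_j\in\mathcal O_{\mathbb K}$. Put $Y=\min(X,CZ^{2/N})$. By (18), the $\alpha$ with $\mathcal H(Y)\not\subset\mathcal Z$ have measure $O(Z^3X^{-2N})$. So assume that $\mathcal H(Y)$ consists of pure quaternions.

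If $Y<X$, then $\nu(Y)\gg C^{N/2}Y^{N/2}$. This forces $\dim\mathcal H(Y)>2k$, and we put $t=3$. If $Y=X$, then $\mathcal H(Y)\ne0$, and we put $t=1$. In both cases, Lemma 7 gives $\gg(Y^N/Z)^t$ $\mathbb K$-independent $t$-tuples of pure elements of $\mathcal B(CY)$.

We now bound the mean number of such tuples. Write $\alpha=(\alpha^0,\alpha')$ for the restrictions of $\alpha$ to the scalar and pure parts. For $h=\sum h_je_j$ and $x\in\mathcal O_{\mathbb K}$,
$$\alpha_h(xe_j)=\alpha^0(2xb_jh_j),\qquad\alpha_h(x)=\alpha'(2xh).$$
Define $\mathcal B_{\mathbb K}$ like $\mathcal B$, with $(\mathbb K,\alpha^0)$ in place of $(D,\alpha)$. The first identity shows that each $b_jh_j$ lies in $\mathcal B_{\mathbb K}(O(Y))$.

Let $Y_0$ be the largest power of two with $\mathcal B_{\mathbb K}(Y_0)=\{0\}$. Tuples exist only if $Y_0\ll Y$. A given $Y_0$ occurs for a set of $\alpha^0$ of measure $O(Y_0^{2k}X^{-2k})$. For these $\alpha^0$, (17) applied to $\mathbb K$ leaves $O((Y/Y_0)^{3kt})$ candidate tuples.

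By the second identity, each candidate imposes $kt$ independent conditions on $\alpha'$. So the mean number of tuples is
$$\ll\sum_{Y_0}Y_0^{2k}X^{-2k}\,(Y/Y_0)^{3kt}\,(Y/X^2)^{kt}\ll Y^{Nt}X^{-2k(t+1)}.$$
By Markov's inequality, the measure is $O(Z^tX^{-2k(t+1)})$. For $t=3$ this is $Z^3X^{-2N}$. For $t=1$ it is $ZX^{-N}\ll Z^3X^{-2N}$, because then $Z\gg X^{N/2}$. ∎

### 7.3 The asymptotic formula

We have $\Sigma(X)=\int_{\mathbb T^N}S(\alpha)\,d\alpha$, where $S(\alpha)=\sum_\gamma\phi(\gamma)f(\gamma/X)e(\alpha(P(\gamma)))$. Put $\alpha^{(i)}(g)=\alpha(M^2a_ig)$. By (L4), each map $\alpha\mapsto\alpha^{(i)}$ preserves measure.

Split $S$ into residue classes modulo $M$, apply Weyl differencing, and apply Poisson summation to the resulting smooth linear sums. This gives
$$|S(\alpha)|^2\ll X^{nN}\prod_{i=1}^n\ \sum_{|h|\ll X}\big(1+X\|\alpha^{(i)}_h\|\big)^{-K}\ll X^{2nN}\prod_{i=1}^n\kappa(\alpha^{(i)})^{-1}.$$
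For the last step, take differences: at most $\nu(X)$ points have $h$ in a given half-open cube of side $X$ and $\alpha_h$ in one of side $1/X$.

Let $\kappa_*=\min_i\kappa(\alpha^{(i)})$, so that $S\ll X^{nN}\kappa_*^{-n/2}$. The hypotheses of Theorem B give $n/2>\lambda$. Proposition 5 and a dyadic decomposition yield
$$\int_{\kappa_*>Z}|S|\,d\alpha\ll X^{(n-2)N}Z^{\lambda-n/2}.\tag{19}$$

Let $\mathfrak M(R)$ be the set of $\alpha=\rho+\tau X^{-2}$, where $\rho$ has order at most $R$ and $|\tau|\le R$. Suppose that $\kappa(\alpha^{(i)})\le Z\le X^{1/2}$. Then for $\alpha^{(i)}$ we have $\nu(CZ)\gg C(CZ)^{N-1}$, so $\mathcal H(CZ)=D$. By Lemma 7, $\mathcal B(O(Z))$ contains some $h\notin\mathcal Z$.

The map $g\mapsto M^2a_i(hg+gh)$ is a nonsingular integral matrix with entries $O(Z)$. Its composite with $\alpha$ is $O(ZX^{-2})$ modulo $1$. By Cramer's rule, $\alpha\in\mathfrak M(O(Z^N))$. So (19) gives some $\delta_0>0$ with
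$$\int_{\mathbb T^N\setminus\mathfrak M(R)}|S|\,d\alpha\ll X^{(n-2)N}R^{-\delta_0}\qquad(1\le R\le X^{1/2}).\tag{20}$$

For these $R$ the arcs are disjoint, and they have total measure $O(R^{2N+1}X^{-2N})$. On them, splitting into residue classes and comparing sums with integrals gives
$$S(\rho+\tau X^{-2})=X^{nN}\big(G(\rho)I(\tau)+O(R^2/X)\big).$$
Here $G(\rho)$ is the summand of $\mathfrak S$, and $I(\tau)$ is the inner integral of $\mathfrak J$.

Fix $R'>R$, apply (20) to $\mathfrak M(R')\setminus\mathfrak M(R)$, and let $X\to\infty$. Then let $R'\to\infty$. This shows that the part of $\sum_\rho\int|G(\rho)I(\tau)|\,d\tau$ outside the range defining $\mathfrak M(R)$ is $O(R^{-\delta_0})$.

Taking $f$ with $I(0)\ne0$ shows that $\mathfrak S$ converges absolutely. Taking $\phi=1$ does the same for $\mathfrak J$. Altogether,
$$X^{-(n-2)N}\Sigma(X)=\mathfrak S\mathfrak J+O\big(R^{-\delta_0}+R^{2N+3}X^{-1}\big).$$
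The choice $R=X^{1/(2N+4)}$ proves Theorem B. ∎
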